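\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\JK}{\operatorname{JK-Res}}
\newcommand{\Zl}{Z_{\text{1-loop}}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\vac}{|\varnothing\rangle}
\newcommand{\ind}[1]{\mathbf 1[#1]}

\title{Crystals and Double Quiver Algebras\\ beyond the No-Overlap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao and Yamazaki described the flavoured Witten indices of $\mathcal N\ge2$ quiver gauge theories by crystal melting, and constructed double quiver algebras acting on the crystals. Their construction needs the no-overlap condition and a cyclic chamber. We remove both assumptions for every framed quiver whose Jeffrey--Kirwan residues are defined. In the cyclic chamber, the index is a sum over crystals in which several atoms may share a site, and each weight is the limit of a sum of explicit products labelled by forests. For poles of any order, the double quiver algebra has an irreducible representation in which its auxiliary current vanishes. The index in every generic chamber is a vacuum expectation value in this one representation, and the operators that create several atoms at once are iterated commutators of the single-atom currents. As an example, we evaluate double poles and overlapping atoms in the affine $D_4$ theory.
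\end{abstract}

\section{Introduction}

Supersymmetric localization expresses the elliptic genus of a two-dimensional gauge theory, and the Witten index of its reduction to quantum mechanics, as a sum of Jeffrey--Kirwan (JK) residues \cite{JK,BEHT,HKY}. For quivers associated with toric Calabi--Yau geometries, the contributing poles are the states of a crystal melting model \cite{ORV,OY,BSY}. For threefolds, these states also span representations of the quiver Yangians \cite{LY}.

Bao and Yamazaki \cite{BY25} extended this picture to a large class of quivers with two or four supercharges. They defined crystals directly from the JK residues, and introduced the double quiver algebras, whose crystal representations retain the full weight of each pole. Two assumptions enter their construction. One is the \emph{no-overlap condition}, which forbids two atoms at the same position and is used to keep the poles simple. The other is that the chamber is \emph{cyclic}, so that a crystal grows one atom at a time. The more recent formulae of \cite{BY26} are derived under the same two assumptions.

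Both assumptions fail in basic examples. The affine $D_4$ quiver develops a double pole at its sixth atom, and the conifold has chambers where the smallest state has two atoms. This led to three questions in \cite[\S\S5.2, 9]{BY25}. How should the index be computed systematically when atoms overlap? Does the algebra have to be modified in that case? Do non-cyclic chambers require new generators that create several atoms at once?

We answer these questions in the rational, trigonometric and elliptic cases together.
\begin{itemize}
\item In the cyclic chamber, the weight of any configuration of atoms, overlapping or not, is one ordered residue. It is also the limit of a sum of products over forests (Theorem \ref{thm:forest}).
\item The double quiver algebra has an irreducible representation for every quiver, with no condition on the orders of the poles (Theorem \ref{thm:rep}). Its current $\widetilde\omega$, which collects the inadmissible poles in \cite{BY25}, acts by zero.
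\item For every generic Fayet--Iliopoulos (FI) parameter $\theta$, the partition function is
\begin{equation}\label{eq:intro}
\cZ_\theta(p)=\langle\varnothing|\exp\Big(\sum_a p_af^{(a)}_0\Big)\,G_-^{-1}G^{\succ}\vac ,
\end{equation}
where $G^\succ$ is an ordered exponential of creation operators and $G_-$ comes from a factorization determined by $\theta$ (Theorem \ref{thm:vev}). No new generators are needed.
\end{itemize}
The formulae for the index assume only that the flavour parameters are generic and that the pole arrangements are projective, which is the condition for the JK residue to be defined. With four supercharges, we need projectivity only for the chiral multiplets (Proposition \ref{prop:N4}). The non-projective case is not treated; see \S\ref{sec:out}.

Several ingredients come from earlier work. The expansion of a type $A$ JK residue in iterated residues is due to Baldoni and Vergne \cite{BV,BDV}. Forests label Reineke's cells of noncommutative Hilbert schemes \cite{Rei05}, and our regulator follows Weist's idea of localizing on covering quivers \cite{Wei}. The factorization in \eqref{eq:intro} has the form of the Harder--Narasimhan recursion \cite{Rei03,KS}. Our creation operators are analogous to Joyce's vertex operators, whose brackets govern geometric wall-crossing \cite{Joy,BKLT}. Exponential operator formulae and higher-order poles appear for $qq$-characters in \cite{Kim,KN}. For four supercharges, the relation of JK residues to virtual invariants is studied in \cite{Ont}, and representations of the \emph{single} quiver algebras beyond crystals are known \cite{VV,Neg}. What we add is the forest formula for a general quiver, the representation of the \emph{double} quiver algebra, and the identity \eqref{eq:intro}.

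We set up the residues in \S\ref{sec:JK} and construct the crystals in \S\ref{sec:crystal}. The representation is built in \S\ref{sec:alg}, and the indices are recovered from it in \S\ref{sec:count}. Examples are given in \S\ref{sec:ex}.

\section{The Jeffrey--Kirwan Residue Formula for Quivers}\label{sec:JK}

\paragraph{The one-loop determinant}
Let $\zeta(z)$ be $z$, $2\mathrm i\sin\pi z$ or $\mathrm i\theta_1(\tau,z)/\eta(\tau)$. It is odd and entire, with simple zeros on $\mathbb L=0$, $\mathbb Z$ or $\mathbb Z+\tau\mathbb Z$ respectively. The quiver has gauge nodes $a\in Q_0$ with groups $\mathrm U(N_a)$, and a framing node $\infty$. Its chiral multiplets $I$ and oriented Fermi multiplets $\Lambda$ have weights $\epsilon_I$ and $\epsilon_\Lambda$. Adjoint chirals have non-zero weights.

There are $N=\sum_aN_a$ variables $u_i$, with colours $a_i\in Q_0$. The framing node carries one more variable, fixed at $0$. For two supercharges,
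\begin{equation}\label{eq:Z}
\Zl=\zeta'(0)^N\prod_{i\ne j,\ a_i=a_j}\zeta(u_i-u_j)\;
\frac{\prod_\Lambda\prod_{(i,j)}\big(-\zeta(u_j-u_i-\epsilon_\Lambda)\big)}{\prod_I\prod_{(i,j)}\zeta(u_j-u_i-\epsilon_I)} .
\end{equation}
Here $i$ runs over the source and $j$ over the target of each multiplet, including $i=j$ for adjoints.

A theory with four supercharges and R-symmetry parameter $\epsilon$ is a special case. Each chiral $I$ is accompanied by a Fermi multiplet of weight $\epsilon_I-\epsilon$, each gauge node acquires an adjoint chiral $\sigma$ of weight $-\epsilon$, and \eqref{eq:Z} is multiplied by $(-1)^N$.

In both cases the determinant factorizes:
\begin{equation}\label{eq:pair}
\Zl=\prod_i\psi_0^{(a_i)}(u_i)\prod_{i<j}\phi^{a_ia_j}(u_i-u_j),\qquad \phi^{ab}(z)=\phi^{ba}(-z)=\frac{n^{ab}(z)}{d^{ab}(z)} .
\end{equation}
The function $\psi_0^{(a)}$ contains the framing factors and the constants, including the terms with $i=j$. The bond factor $\phi^{ab}$ has the entire numerator and denominator
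\begin{align*}
n^{ab}(z)&=\big(\zeta(z)\zeta(-z)\big)^{\delta_{ab}}\prod_{\Lambda:b\to a}\big(-\zeta(z-\epsilon_\Lambda)\big)\prod_{\Lambda:a\to b}\big(-\zeta(-z-\epsilon_\Lambda)\big),\\
d^{ab}(z)&=\prod_{I:b\to a}\zeta(z-\epsilon_I)\prod_{I:a\to b}\zeta(-z-\epsilon_I).
\end{align*}

\paragraph{Sites and configurations}
Let $\Gamma\subset\mathbb C$ be the group generated by the weights of the chirals. We take the flavour parameters generic in the sense that $\Gamma\cap\mathbb L=0$. Linear relations among the weights are allowed.

Form a graph on $(Q_0\times\Gamma)\cup\{\infty\}$, with $\infty$ at position $0$. Each chiral $I$ gives an edge from a vertex of its source colour to a vertex of its target colour whenever their positions differ by $\epsilon_I$. The connected component of $\infty$ is the \emph{site graph}. Its other vertices $x=(a_x,\epsilon_x)$ are the \emph{sites}.

A \emph{configuration} $m$ places $m(x)\ge0$ atoms at each site, finitely many in total. We write $\mathbf N(m)$ for its dimension vector and $m!=\prod_xm(x)!$. At an isolated intersection of pole hyperplanes, the hyperplanes connect every variable to the framing node. Each variable $u_i$ therefore lies at a site $x_i$, modulo $\mathbb L$, and we use local coordinates $t_i=u_i-\epsilon_{x_i}$. The hyperplanes through the point correspond to the edges joining the occupied sites and $\infty$.

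The JK residue is defined when the covectors of these hyperplanes lie in an open half-space. This holds at all singular points exactly when
\begin{equation}\tag{P}
\text{the site graph has no oriented cycle.}
\end{equation}
Indeed, the covectors around an oriented cycle sum to zero. Conversely, (P) lets us choose a total order $\prec$ on the sites and $\infty$ that increases along every edge, and this order gives a half-space at each point. We assume (P) and fix such an order, except in \S\ref{sec:alg}. Condition (P) holds whenever no oriented cycle of chirals has total weight zero, for example when the weights are independent or lie in a positive cone.

The FI parameter $\theta\in\mathbb R^{Q_0}$ gives the JK covector $\eta_i=\theta_{a_i}$. Put $\theta(m)=\theta\cdot\mathbf N(m)$. We assume $\theta$ \emph{generic}, meaning $\theta\cdot\mathbf N\ne0$ for all non-zero dimension vectors. The \emph{cyclic chamber} is the one with all $\theta_a>0$.

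An \emph{insertion} at $m$ is a holomorphic germ $P$ in the $t_i$, symmetric in the variables at each site. Define
\begin{equation}
\cZ_\theta(m;P)=\frac1{m!}\JK_{t=0}(\eta)\,P\Zl,\qquad \cZ_\theta(p)=\sum_mp^{\mathbf N(m)}\cZ_\theta(m;1).
\end{equation}
Since $m$ has $\prod_aN_a!/m!$ labellings, $\cZ_\theta(p)$ is the usual generating function of the indices.

\paragraph{Iterated residues}
For $w\in S_N$, let $\Res_w=\Res_{t_{w_N}=0}\cdots\Res_{t_{w_1}=0}$, with $t_{w_1}$ taken first. Set $t_0=0$, $w_0=0$ and $\tau_k=\eta_{w_k}+\dots+\eta_{w_N}$. The next lemma is the formula of \cite{BV,BDV}, with the vertex $0$ allowed anywhere in the order.

\begin{lemma}\label{lem:BV}
Order $\{0,\dots,N\}$ totally by $\prec$, and take the covectors $t_j-t_i$ with $i\prec j$. Suppose that no non-empty partial sum of the $\eta_i$ vanishes. For any meromorphic germ $F$ with poles on these hyperplanes,
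\begin{equation}\label{eq:BV}
\JK(\eta)\,F=\sum_{w\in S_N}\prod_{k=1}^N\Big(\ind{w_{k-1}\prec w_k}-\ind{\tau_k<0}\Big)\Res_wF .
\end{equation}
\end{lemma}

\begin{proof}
Both sides depend only on the part of $F$ of degree $-N$. That part is spanned by fractions whose denominators do not span, and by inverse products of $N$ independent covectors \cite{BrV}. The JK residue vanishes on the first kind. So does $\Res_w$: some set of vertices is not joined to $0$ by the denominators, and the first of these vertices in $w$ gives no pole.

A fraction of the second kind corresponds to a spanning tree. It is a combination of the path fractions $F_w=\prod_k(t_{w_k}-t_{w_{k-1}})^{-1}$. To see this, remove a leaf $j\ne0$, expand the rest in paths by induction, and insert $j$ into each path by repeated use of
\[
\frac1{t_j-t_k}=\frac{t_l-t_k}{(t_j-t_k)(t_l-t_j)}+\frac1{t_j-t_l},
\]
where $l$ follows $k$ in the path. Taking the residues in turn gives $\Res_wF_{w'}=\delta_{ww'}$. Finally, as a covector, $\eta=\sum_k\tau_k(t_{w_k}-t_{w_{k-1}})$. The JK residue of $F_w$ thus has a factor $\ind{\tau_k>0}$ for each ascent and $-\ind{\tau_k<0}$ for each descent. This is the coefficient in \eqref{eq:BV}.
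\end{proof}

We apply the lemma by ordering the variables according to their sites, with $0$ placed as $\infty$, and breaking ties by their labels.

\section{Crystals with Overlapping Atoms}\label{sec:crystal}

\subsection{Weights from Forests}

Atoms overlap because different paths in the quiver can have the same weight. We separate such paths by giving a small extra weight to each edge of the site graph.

A \emph{path} is a directed path in the site graph that starts at $\infty$ and then stays among the sites. Its colour is that of its endpoint. A \emph{forest} $T$ is a finite set of paths such that deleting the last edge of any member of length at least two gives another member. Its \emph{content} is the configuration of its endpoints. Its \emph{boundary} $\partial T$ consists of the paths outside $T$ that have length one or extend a member of $T$ by one edge.

Choose numbers $\delta_\alpha$, indexed by the edges $\alpha$ and linearly independent over $\mathbb Q$. For a path $q$ ending at $x$, put $u_q=\epsilon_x+s\sum_{\alpha\in q}\delta_\alpha$. Define
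\begin{equation}\label{eq:w}
w(T)=R(T)\prod_{q\in T}\ \prod_{c\in\partial T,\ a_c=a_q}\frac1{\zeta(u_q-u_c)} ,
\end{equation}
where $R(T)$ is the product of the factors in \eqref{eq:Z} from the Fermi multiplets and the anti-fundamental chirals, evaluated at $(u_q)_{q\in T}$.

\begin{theorem}\label{thm:forest}
Let $\theta$ be in the cyclic chamber. If an occupied site of $m$ precedes $\infty$, then $\cZ_\theta(m;P)=0$. Otherwise, label the atoms so that $x_1\preceq\dots\preceq x_N$. Then
\begin{equation}\label{eq:forest}
\boxed{\ \cZ_\theta(m;P)=\frac1{m!}\Res_{t_N=0}\cdots\Res_{t_1=0}P\Zl=\lim_{s\to0}\sum_{T\text{ of content }m}w(T)\,P\big((u_q)_{q\in T}\big).\ }
\end{equation}
\end{theorem}

\begin{proof}
All $\tau_k$ are positive, so only an increasing permutation survives in \eqref{eq:BV}. This proves the first assertion and the first equality. The anti-fundamental factors are regular here, since their poles lie at sites preceding $\infty$.

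The ordered residue is an integral over a torus $|t_i|=r_i$ with $r_1\ll\dots\ll r_N$. In each denominator $\zeta(u_j-u_i-\epsilon_I)$ whose target is a gauge node, replace $\epsilon_I$ by $\epsilon_I+s\delta_\alpha$, where $\alpha$ is the edge of type $I$ leaving the site of $u_i$ (or leaving $\infty$). The new integrand converges uniformly on the torus as $s\to0$. It remains to compute its integral for small $s\ne0$.

We integrate the variables in order. Suppose that $u_1,\dots,u_{k-1}$ have been evaluated at the members of a forest $T'$. An edge leaving $x_k$ can only involve later variables, which lie on larger circles. The poles inside the $k$-th circle therefore come from edges entering $x_k$. They are the points $u_c$, where $c\in T'\cup\partial T'$ ends at $x_k$, and each such $c$ accounts for exactly one denominator.

By (P), a path is determined by its set of edges. These points $u_c$ are thus distinct, and the poles are simple. Those with $c\in T'$ are cancelled by the vector multiplet. Hence the $k$-th integration adds one member of $\partial T'$ to the forest. Every forest of content $m$ arises $m!$ times, since its paths at a given site can be added in any order.

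At a forest $T$, the deformed denominators are $\zeta(u_q-u_c)$ for $q\in T$ and $c\in T\cup\partial T$ of the same colour. The factors with $c=q$ are removed by the residues, together with $\zeta'(0)^N$. Those with $c\in T\setminus\{q\}$ cancel the vector multiplet. What remains is \eqref{eq:w}.
\end{proof}

Choosing the paths site by site shows that a forest of content $m$ exists exactly when
\begin{equation}
m(x)\le\sum_{\text{edges }y\to x}m(y)\quad\text{for all sites }x,\qquad m(\infty):=1 .
\end{equation}
Every contributing configuration obeys this melting rule. When all the poles in the ordered residue are simple, \eqref{eq:forest} is the product of simple residues used in \cite{BY25}.

\subsection{Theories with Four Supercharges}

A superpotential $W$ has weight $\epsilon$, so its terms close up with $\sigma$ into cycles of weight zero. We therefore first treat $\epsilon$ as independent, in the spirit of the uplift in \cite{BY25}, and then show that it can be specialized. The argument is the standard one for virtual classes of critical loci; compare \cite{Ont}.

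Let $\Gamma_0$ be generated by the weights of the original chirals, and assume (P) for these chirals alone. Take $\epsilon$ with no non-zero multiple in $\Gamma_0+\mathbb L$. No oriented cycle can then contain a $\sigma$-edge, so (P) holds for the whole quiver.

\begin{proposition}\label{prop:N4}
For every generic $\theta$, the following hold.
\begin{enumerate}
\item[(i)] $\cZ_\theta(m;P)=0$ unless all occupied sites have positions in $\Gamma_0$.
\item[(ii)] The remaining weights are entire functions of $\epsilon$.
\item[(iii)] When $\epsilon$ is set equal to the weight of $W$, the weight of $m$ vanishes unless some $\theta$-stable graded representation of dimension $m$ satisfies the $F$-term relations.
\end{enumerate}
\end{proposition}

\begin{proof}
Take vector spaces $V_x$ of dimension $m(x)$ and $V_\infty=\mathbb C$. Let $F_m$ be the moduli space of $\theta$-stable representations of the site graph on these spaces. Stability means that $\theta$ is negative on non-zero subrepresentations, and positive on non-zero quotients, that vanish at $\infty$. By (P) and genericity, $F_m$ is smooth and projective, or empty \cite{King}.

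The JK theorem \cite{JK,Mar,BrV} states that, for a symmetric holomorphic germ $H$,
\[
\frac1{m!}\JK(\eta)\;H\,\frac{\prod(\text{roots of }\prod_x\mathrm{GL}(V_x))}{\prod(\text{weights of }\bigoplus_{y\to x}\Hom(V_y,V_x))}=\int_{F_m}H .
\]
On the right, the $t_i$ are the Chern roots of the bundles $V_x$. The function $P\Zl$ has this form, since $\zeta(t)/t$ is invertible near $0$.

We use the following consequence of stability. Suppose that a linear map $\varphi$ preserves colours, shifts positions by a fixed amount, vanishes on $V_\infty$ and commutes with all arrows. Its image and its coimage have the same dimension vector. The image is a subrepresentation and the coimage is a quotient, both vanishing at $\infty$. Hence $\varphi=0$.

(i) The Fermi factors make $H$ divisible by the Euler class of $\bigoplus_I\bigoplus\Hom(V_y,V_x)$, where the inner sum is over $\epsilon_x-\epsilon_y=\epsilon_I-\epsilon$. This bundle has the section $(\sigma X_I-X_I\sigma)_I$, where $X_I$ is the map attached to $I$ and $\sigma$ is zero on $V_\infty$. At a zero of the section we have $\sigma=0$, by the previous paragraph. The sites with positions outside $\Gamma_0$ then support a direct summand, which stability forces to be zero. If such a site is occupied, the section has no zeros and the Euler class vanishes.

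(ii) Now there are no $\sigma$-edges between occupied sites. For $\gamma\in\Gamma_0$, let $A_\gamma=\bigoplus\Hom(V_y,V_x)$, summed over sites of equal colour with $\epsilon_x-\epsilon_y=\gamma$. Let $B_\gamma=\bigoplus_I\bigoplus\Hom(V_y,V_x)$, summed over sources $y$ and targets $x$ of $I$ with $\epsilon_x-\epsilon_y-\epsilon_I=\gamma$. The map $A_\gamma\to B_\gamma$, $\varphi\mapsto(\varphi X_I-X_I\varphi)_I$, is injective at every point of $F_m$.

The $\epsilon$-dependent factors of $H$ are $\zeta(r+\gamma+\epsilon)$, with $r$ a Chern root of $B_\gamma$ in the numerator and of $A_\gamma$ in the denominator. Up to sign, their ratio is the product over the Chern roots of the vector bundles $B_\gamma/A_\gamma$. This is entire in $\epsilon$.

(iii) After specialization, the factor with $\gamma=-\epsilon$ is a multiple of the Euler class of $B_{-\epsilon}/A_{-\epsilon}$. By homogeneity and gauge invariance, $dW$ is a section of the dual bundle. Its zeros are the solutions of the $F$-term relations.
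\end{proof}

We define the index with superpotential by specializing $\epsilon$ in (ii). In the cyclic chamber this is completely explicit. Put
\begin{equation}
S(z)=-\frac{\zeta(z+\epsilon)}{\zeta(z)} .
\end{equation}
By (i), only forests of paths without $\sigma$ are needed. In the proof of Theorem \ref{thm:forest}, we may leave the regular $\sigma$ factors undeformed and shift each Fermi weight together with the weight of its chiral partner. These Fermi factors are then $-\zeta(u_q-u_c+\epsilon)$ for $c\in T\cup\partial T$. Those with $c\in T$ cancel the $\sigma$ factors, leaving a sign $(-1)^{\sum_aN_a^2}$ that cancels $(-1)^N$. Thus \eqref{eq:forest} holds with
\begin{equation}\label{eq:w4}
\boxed{\ w(T)=\prod_{q\in T}\Big(\prod_{c\in\partial T,\ a_c=a_q}S(u_q-u_c)\prod_{I:a_q\to\infty}S(-u_q-\epsilon_I)\Big).\ }
\end{equation}
Every Laurent coefficient in $s$ of the forest sum is entire in $\epsilon$. The formula therefore remains valid when the superpotential constraint is imposed.

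\section{Double Quiver Algebras for General Quivers}\label{sec:alg}

Condition (P) is not needed in this section.

\subsection{Defining Relations}

We use the double quiver algebra of \cite[\S\S5.1, 7.1]{BY25}, with the central element and the current $\widetilde\omega$ set to zero. Omitting tildes, the relations are
\begin{subequations}\label{eq:rel}
\begin{align}
&[\psi^{(a)}(z),\psi^{(b)}(w)]=0,\\
&\psi^{(a)}(z)e^{(b)}(w)=\phi^{ab}(z-w)\,e^{(b)}(w)\psi^{(a)}(z),\label{eq:pe}\\
&\phi^{ab}(z-w)\,\psi^{(a)}(z)f^{(b)}(w)=f^{(b)}(w)\psi^{(a)}(z),\label{eq:pf}\\
&d^{ab}(z-w)\,[e^{(a)}(z),e^{(b)}(w)]=0,\qquad [f^{(a)}(z),f^{(b)}(w)]=0,\label{eq:ee}\\
&d^{ab}(z-w)f^{(b)}(w)e^{(a)}(z)-n^{ab}(z-w)e^{(a)}(z)f^{(b)}(w)\nonumber\\
&\hspace{5cm}=\delta_{ab}\,d^{aa}(0)\,\delta(z-w)\,\psi^{(a)}_{\rm pol}(z).\label{eq:ef}
\end{align}
\end{subequations}
In a crystal representation, $e$ and $f$ are sums of $\delta$-functions at the sites. We also allow their derivatives. We write $e_x[g]$ and $f_x[g]$ for the pairings with a holomorphic germ $g$ at the site $x$, and read the relations as identities after such pairings. The current $\psi^{(a)}(z)$ is meromorphic in $z$. Its polar part pairs with $g$ as $\Res_{z=\epsilon_x}g(z)\psi^{(a)}(z)$, and corresponds to $\widetilde\psi_+-\widetilde\psi_-$ in \cite{BY25}. In the rational case, the modes of $e^{(a)}$ are $\sum_{a_x=a}e_x[z^k]$.

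Our conventions differ from \cite{BY25} in the following ways. The factor $d^{ab}$ is always the full denominator of $\phi^{ab}$, so it includes $\sigma$ when there are four supercharges. The constant factors of the adjoints are placed in $\psi_0$, and the sign of $f$ is reversed. All currents are even; the $\mathbb Z_2$-graded version is given below. The $ff$ relation is stronger than the one there, and the relations involving $\widetilde\omega$ hold trivially.

\subsection{Representations}

Let $\cD_m$ be the space of linear functionals on the insertions at $m$ that depend on only finitely many Taylor coefficients. Put $\cD=\bigoplus_m\cD_m$, with the vacuum $\vac$ spanning $\cD_0$. The charge function is
\begin{equation}
\Psi^{(a)}(z;u)=\psi_0^{(a)}(z)\prod_j\phi^{aa_j}(z-u_j).
\end{equation}
For $D\in\cD_m$, define
\begin{subequations}\label{eq:act}
\begin{align}
(\psi^{(a)}(z)D)(P)&=D\big(\Psi^{(a)}(z;u)P(u)\big),\\
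(e_x[g]D)(P)&=\Res_{z=\epsilon_x}\,g(z)\,D\big(\Psi^{(a_x)}(z;u)P(u,z)\big),\\
(f_x[h]D)(P)&=D\Big(\sum_{i:\,x_i=x}h(u_i)\,P(u\setminus u_i)\Big).
\end{align}
\end{subequations}
These lie in $\cD_m$, $\cD_{m+x}$ and $\cD_{m-x}$ respectively. Because $D$ has finite order, the expression under the residue is meromorphic in $z$. It has poles at only finitely many sites, so only finitely many $e_x$ act non-trivially on $D$.

\begin{theorem}\label{thm:rep}
For every framed quiver, \eqref{eq:act} satisfies \eqref{eq:rel}. The submodule generated by $\vac$ is irreducible, and is contained in every non-zero submodule of $\cD$.
\end{theorem}

\begin{proof}
The $\psi$ currents act by multiplication, so they commute. Adding a variable $w$ of colour $b$ multiplies $\Psi^{(a)}(z;u)$ by $\phi^{ab}(z-w)$, which gives \eqref{eq:pe} and \eqref{eq:pf}. Two $f$ currents give a sum over ordered pairs of distinct variables, and the sum is the same for either order of the currents.

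Let $x$ and $y$ have colours $a$ and $b$. Pair $d^{ab}(z-w)e^{(a)}(z)e^{(b)}(w)$ with germs $g(z)$ at $x$ and $h(w)$ at $y$. The result is
\[
\Res_{z=\epsilon_x}\Res_{w=\epsilon_y}\,g(z)h(w)\,n^{ab}(z-w)\,D\big(\Psi^{(a)}(z;u)\Psi^{(b)}(w;u)P(u,z,w)\big).
\]
The integrand has poles only on $z=\epsilon_x$ and $w=\epsilon_y$, so the two residues commute. Since $\phi^{ba}(w-z)=\phi^{ab}(z-w)$, the opposite order of the currents gives the same expression. This proves \eqref{eq:ee}.

In $f_y[h]e_x[g]D$, the removed variable is either the new one or an old one:
\begin{multline*}
(f_y[h]e_x[g]D)(P)=\delta_{xy}\Res_{z=\epsilon_x}g(z)h(z)\,D\big(\Psi^{(a)}(z;u)P(u)\big)\\
+\Res_{z=\epsilon_x}g(z)\,D\Big(\sum_{i:\,x_i=y}h(u_i)\,\phi^{ab}(z-u_i)\,\Psi^{(a)}(z;u\setminus u_i)\,P(u\setminus u_i,z)\Big).
\end{multline*}
Replace $g(z)h(w)$ by $d^{ab}(z-w)g(z)h(w)$. The first term becomes the right-hand side of \eqref{eq:ef}. In the second term, $\phi^{ab}$ becomes the entire function $n^{ab}$, and we obtain the pairing of $n^{ab}(z-w)e^{(a)}(z)f^{(b)}(w)$. This proves \eqref{eq:ef}.

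Finally, take a non-zero vector of $\cD$, and a non-zero component $D\in\cD_m$ with the largest number of atoms. The product $\prod_if_{x_i}[t^{k_i}]$ over the atoms of $m$ kills all other components. It sends $D$ to $D(M)\vac$, where $M$ is the symmetrization of $\prod_it_i^{k_i}$. These symmetrized monomials span the symmetric polynomials, so $D(M)\ne0$ for some exponents. Every non-zero submodule thus contains $\vac$.
\end{proof}

\paragraph{The $\mathbb Z_2$-grading}
Given parities $|a|$, order $Q_0$. Set $\kappa^{aa}(z)=\zeta(z)$ for odd $a$, set $\kappa^{ab}=-1$ for odd nodes $a>b$, and set $\kappa^{ab}=1$ otherwise. Then $\kappa^{ab}(z)=(-1)^{|a||b|}\kappa^{ba}(-z)$, and $n^{ab}/\kappa^{ab}$ is entire. Divide $\Psi^{(a)}$ by $\prod_j\kappa^{aa_j}(z-u_j)$ in the action of $e$, and insert $\prod_{j\ne i}\kappa^{aa_j}(u_i-u_j)$ in the action of $f$. The same computations give \eqref{eq:rel} with the signs $(-1)^{|a||b|}$ of \cite{BY25}. For counting, we use the even currents.

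\paragraph{Relation to the crystal representations}
Let $\delta_C\in\cD_C$ be evaluation at a molecule $C$ of \cite{BY25}. Suppose that its charge function has a simple pole with residue $r$ at an unoccupied addable site $x$. Then
\[
e_x[g]\,\delta_C=r\,g(\epsilon_x)\,\delta_{C+x},\qquad f_x[g]\,\delta_{C+x}=g(\epsilon_x)\,\delta_C .
\]
Rescaling each $\delta_C$ by the square root of the weight of $C$ turns both coefficients $r$ and $1$ into $r^{1/2}$. Up to signs and normalization, these are the matrix elements of \cite{BY25}. That representation keeps only the transitions between molecules, and $\widetilde\omega$ accounts for the poles that are left out. In $\cD$ all the poles are kept, and a higher-order pole produces derivatives of $\delta_{C+x}$.

\section{Countings in General Chambers}\label{sec:count}

We assume (P) again. Take non-commuting letters $E_x$, one for each site, and grade the words by their configurations. In the completed free algebra, define
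\begin{equation}
G=\prod_x\exp(E_x)=G^\succ G^\prec ,
\end{equation}
with later sites to the left. Here $G^\succ$ contains the sites after $\infty$ and $G^\prec$ those before it. Write $G_m$ for the component of $G$ of degree $m$. Let $[\ \cdot\ ]_\pm$ be the projections onto the components with $\pm\theta(m)>0$.

There is a unique factorization
\begin{equation}
G=G_-G_+,\qquad G_\pm-1=[G_\pm-1]_\pm .
\end{equation}
Indeed, $K=G_-^{-1}$ must satisfy $[KG]_-=0$, which is the recursion $K=1-[K(G-1)]_-$. Its solution is
\begin{equation}\label{eq:Ginv}
G_-^{-1}=\sum_{r\ge0}(-1)^r\sum_{m_1,\dots,m_r\ne0}\ \prod_{j=1}^r\ind{\theta(m_j+\dots+m_r)<0}\;G_{m_r}\cdots G_{m_1}.
\end{equation}
We let $E_x$ act on $\cD$ as $e_x[1]$. At each dimension vector, only finitely many words act non-trivially on the vacuum. Put $f_0^{(a)}=\sum_{a_x=a}f_x[1]$, and let $\langle\varnothing|$ take the coefficient of the vacuum.

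\begin{theorem}\label{thm:vev}
For every generic $\theta$, the component in $\cD_m$ of
\[
|\theta\rangle=G_-^{-1}G^\succ\vac
\]
is the functional $P\mapsto\cZ_\theta(m;P)$. In particular,
\begin{equation}\label{eq:vev}
\boxed{\ \cZ_\theta(p)=\langle\varnothing|\exp\Big(\sum_ap_af_0^{(a)}\Big)\,G_-^{-1}G^\succ\vac .\ }
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:pair}, \eqref{eq:act} and induction on $N$,
\begin{equation}\label{eq:word}
\big(E_{x_{w_N}}\cdots E_{x_{w_1}}\vac\big)(P)=\Res_wP\Zl .
\end{equation}
Expand the product in \eqref{eq:BV}, and cut $w$ before each $k$ at which the term $-\ind{\tau_k<0}$ is chosen. This divides $w$ into consecutive increasing blocks $B_0,B_1,\dots,B_r$. The block $B_0$ may be empty and contains only sites after $\infty$. The other blocks are non-empty. If $B_j$ has configuration $m_j$, the coefficient is
\[
(-1)^r\prod_{j=1}^r\ind{\theta(m_j+\dots+m_r)<0}.
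\]

Each block is determined by its set of variables. There are therefore $m!/(m_0!\cdots m_r!)$ divisions with given $m_0,\dots,m_r$, and by \eqref{eq:word} they all give the same residue. The increasing word of configuration $m_j$, divided by $m_j!$, is $G_{m_j}$. After dividing by $m!$, these divisions contribute $G_{m_r}\cdots G_{m_1}G^\succ_{m_0}\vac$ with the coefficient above. Comparing with \eqref{eq:Ginv} proves the first statement.

For $D\in\cD_m$, the product $\prod_a(f_0^{(a)})^{N_a}$ removes the atoms in all possible orders and gives $\prod_aN_a!\,D(1)\vac$. This proves \eqref{eq:vev}.
\end{proof}

In the cyclic chamber $G_-=1$, and we recover the ordered residue in \eqref{eq:forest}. For four supercharges, \eqref{eq:vev} is evaluated at independent $\epsilon$. By Proposition \ref{prop:N4}, we may restrict to the sites in $Q_0\times\Gamma_0$ and then specialize $\epsilon$ in each $\cZ_\theta(m;1)$.

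\paragraph{Creating several atoms at once}
The element $G$ is the exponential of a Lie series. The free Lie algebra on the $E_x$ is the direct sum of the two subalgebras on which $\theta$ is negative and positive. Solving degree by degree gives $G=\exp(L_-)\exp(L_+)$ with $L_\pm$ in these subalgebras, and uniqueness gives $G_\pm=\exp(L_\pm)$. Since $G_-^{-1}G^\succ=G_+(G^\prec)^{-1}$, we have
\begin{equation}
|\theta\rangle=\exp(L_+)\,(G^\prec)^{-1}\vac .
\end{equation}
If there are no anti-fundamental chirals, we can place $\infty$ first, so that $|\theta\rangle=\exp(L_+)\vac$. The components of $L_+$ play the role of the multi-atom creation operators proposed in \cite[\S5.2]{BY25}. They are iterated commutators of the existing generators.

For example, take sites $x\prec y$ with $\theta(x)<0<\theta(x+y)$. Comparing the components of degree $x+y$ in $G=G_-G_+$ gives
\begin{equation}\label{eq:comm}
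(L_+)_{x+y}=[E_y,E_x].
\end{equation}
If instead $y\prec x$, this component is zero.

\section{Examples}\label{sec:ex}

\subsection{The Affine $D_4$ Theory}

This is the example where the method of \cite[\S\S4.7, 8.2]{BY25} stops. The tripled quiver has central node $3$ and outer nodes $1,2,4,5$. The framing arrow has weight $0$ and ends on node $1$, and the loops have weight $\epsilon_3$. After shifting the variables of each colour by a constant, the other arrows have weight $0$ if they leave node $3$, and weight $\lambda=\epsilon_1+\epsilon_2$ if they enter it. The superpotential sets $\epsilon=\lambda+\epsilon_3$. We work in the cyclic chamber and abbreviate $\cZ_\theta(m;1)$ to $\cZ(m)$. We repeatedly use
\[
S(z)S(-\epsilon-z)=1,\qquad\text{in particular}\qquad S(-\lambda)S(-\epsilon_3)=1 .
\]

\paragraph{The double pole}
Let $C$ have one atom at each of $(1,0)$, $(3,\lambda)$ and $(k,\lambda)$ for $k=2,4,5$. It has a single forest, and \eqref{eq:w4} gives $\cZ(C)=S(-\epsilon_3)^5S(-\lambda)^4=S(-\epsilon_3)$. Near the site $x=(3,2\lambda)$, its charge function is
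\begin{align}
\Psi^{(3)}_C(2\lambda+t)&=-\frac{\zeta'(0)}{\zeta(\epsilon)}S(-\epsilon_3)\,S(\lambda-\epsilon_3+t)S(-2\lambda-t)\,S(-\epsilon-t)\,S(t)^3S(-\lambda-t)^2\nonumber\\
&=-\frac{\zeta'(0)}{\zeta(\epsilon)}S(-\epsilon_3)\,S(t)^2S(-\lambda-t)^2 .\label{eq:D4}
\end{align}
This is the double pole found in \cite{BY25}. The configuration $C+x$ has three forests, one for each parent of the new atom. By Theorem \ref{thm:forest}, their sum tends to $S(-\epsilon_3)\Res_{t=0}\Psi^{(3)}_C$. In the rational case,
\begin{equation}
\cZ(C+x)=-\frac{\lambda^2}{\epsilon\,\epsilon_3^2}\,\frac{d}{dt}\bigg|_{t=0}\frac{(t+\epsilon)^2(\epsilon_3-t)^2}{(\lambda+t)^2}=-2+\frac{2\epsilon^2}{\lambda\epsilon_3}.
\end{equation}

\paragraph{Overlapping atoms}
A second atom can occupy $x$. The integrand for the two atoms is the product of two copies of \eqref{eq:D4} and
\[
\phi^{33}(t_1-t_2)=\frac{S(t_1-t_2-\epsilon_3)S(t_2-t_1-\epsilon_3)}{S(t_1-t_2)S(t_2-t_1)}.
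\]
Its leading term is $-(t_1-t_2)^2/(t_1t_2)^2$, which has degree $-2$ and residue $2$. Dividing by $2!$ gives $\cZ(C+2x)=S(-\epsilon_3)$. The no-overlap condition is therefore violated by a configuration of non-zero weight.

\paragraph{A check}
The dimension vector of $C+x$ is the imaginary root. The other configurations of this dimension that admit a forest fall into three families.
\begin{itemize}
\item One atom $(k,\lambda)$ is moved to $(k,2\lambda)$, in three possible ways. The first four atoms have weight $S(-\epsilon_3)$. The residues at $x$ and $(k,2\lambda)$ are simple, and equal $1$ and $S(\lambda)S(-2\lambda)$.
\item Two such atoms are moved.
\item The second atom of colour $3$ is at $(3,\lambda+\epsilon_3)$.
\end{itemize}
In the last two families, each forest has a factor tending to $S(-\epsilon)=0$ and no singular factor. The rational index at the imaginary root is therefore
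\begin{equation}\label{eq:total}
-2+\frac{2\epsilon^2}{\lambda\epsilon_3}+3S(-\epsilon_3)S(\lambda)S(-2\lambda)=\frac{5\lambda}{\epsilon_3}+\frac{\epsilon}{2\lambda}.
\end{equation}

We can compare this with the virtual count of one point on $X=Y\times\mathbb C$, where $Y$ is the minimal resolution of the $D_4$ singularity. The orbifold group has order $8$ and both coordinates of $\mathbb C^2$ have weight $\lambda/2$. Thus $\int_Y1=1/(2\lambda^2)$, while $\chi(Y)=5$. Equivariantly,
\[
\int_X(c_1c_2-c_3)=\frac{\epsilon}{\epsilon_3}\Big(5+\frac{\epsilon_3}{2\lambda}\Big)-5,
\]
which equals \eqref{eq:total}. At $\epsilon=0$ the value is $-5$, matching the exponent $5$ of the MacMahon function in \cite{GJ}.

\subsection{The Conifold in a Non-Cyclic Chamber}

Take arrows $A_1,A_2:1\to2$ and $B_1,B_2:2\to1$, with a framing arrow of weight $0$ into node $1$. Let $\theta_1<0<\theta_1+\theta_2$, and put $x=(1,0)$. There is no one-atom state, since $E_x$ does not occur alone in $L_+$.

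At dimension $(1,1)$, equation \eqref{eq:comm} gives the commutators $[E_y,E_x]$ with $y=(2,\epsilon_{A_k})$. The sites $(2,-\epsilon_{B_k})$ precede $x$ and do not contribute. Since $E_y\vac=0$, the index is
\[
\sum_{(k,l)=(1,2),(2,1)}S(\epsilon_{A_k}-\epsilon_{A_l})\,S(-\epsilon_{A_k}-\epsilon_{B_1})\,S(-\epsilon_{A_k}-\epsilon_{B_2}).
\]
It equals $-2$ at $\epsilon=0$, as in \cite[\S4.6]{BY25}. The two atoms are created together by a commutator of single-atom operators. The index at dimension $(2,0)$ is zero. The value $-1/2$ obtained there in \cite{BY25} comes from a covector $\eta$ that is not Weyl invariant, and so is not an FI parameter.

\section{Summary and Outlook}\label{sec:out}

Neither the no-overlap condition nor the cyclic chamber is needed to describe quiver indices by crystals and double quiver algebras. Overlapping atoms have the weights \eqref{eq:forest}, and the algebra acts for poles of any order. A single irreducible representation contains the states of all generic chambers, and gives their indices through \eqref{eq:vev}.

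The remaining restriction is projectivity. With two supercharges, it fails when a closed loop of chirals has weight zero. This happens for toric Calabi--Yau fourfolds once the Calabi--Yau condition is imposed on the weights. Theorem \ref{thm:rep} still holds there. Our formulae for the index apply to uplifts with independent weights, and to each configuration whose sites span no oriented cycle, since the proofs treat one configuration at a time. We have not shown that the uplifted index has a limit on the Calabi--Yau locus, or that such a limit gives the fourfold invariants.

The representation is also larger than the space of BPS states of any one chamber. It would be useful to describe its weight spaces, and to determine whether Seiberg duality and triality act on it.

\end{document}
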